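\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\begin{document}

\title{Building large matrices of any rank with a prescribed number of invertible submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,r,b)$-matrix is an $r\times n$ matrix with exactly $b$ invertible $r\times r$ submatrices. Strengthening a conjecture of Mayhew and Royle on a problem of Welsh, Fan and Wong conjectured that one exists whenever $1\leq b\leq\binom nr$ and $(n,r,b)\neq(6,3,11)$. They proved this when $r$ is large in terms of $n-r$. We prove it for all $n$ above an absolute constant, with no condition on $r$ or $b$, and over every field with more than $b$ elements. Hence both conjectures have at most finitely many counterexamples.
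\end{abstract}

\section{Introduction}

Let $1\leq r\leq n$. An $r\times n$ matrix of rank $r$ has at least one and at most $\binom nr$ invertible $r\times r$ submatrices. Which of the numbers in between actually occur? Following Fan and Wong \cite{fanwong}, we call a matrix with exactly $b$ such submatrices an \emph{$(n,r,b)$-matrix}, and we call $k=n-r$ its \emph{corank}.

The question comes from matroid theory. The invertible $r\times r$ submatrices are the bases of the column matroid, so an $(n,r,b)$-matrix gives an \emph{$(n,r,b)$-matroid}, that is, a matroid with $n$ elements, rank $r$ and exactly $b$ bases. In 1969, Welsh \cite{welsh} asked whether such a matroid exists whenever $1\leq b\leq\binom nr$. Anna de Mier observed that there is no $(6,3,11)$-matroid. Mayhew and Royle, who report her observation, found by computer that no other triple with $n\leq9$ is missing, and they made the following conjecture.

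\begin{conjecture}[\cite{mayhewroyle}]\label{conjmatroid}
If $1\leq b\leq\binom nr$ and $(n,r,b)\neq(6,3,11)$, then there is an $(n,r,b)$-matroid.
\end{conjecture}

Fan and Wong suggested that representable matroids already suffice.

\begin{conjecture}[\cite{fanwong}]\label{conjmatrix}
If $1\leq b\leq\binom nr$ and $(n,r,b)\neq(6,3,11)$, then there is an $(n,r,b)$-matrix.
\end{conjecture}

They proved Conjecture~\ref{conjmatrix} over $\mathbb C$ when $b\leq\binom{r+3}3$, which includes all coranks $k\leq3$. Their main theorem is that it also holds when $r\geq R(k)$, for some function $R$. The value of $R(k)$ given by their proof exceeds $2^k$, so the coranks covered are at most logarithmic in $n$. They single out the range where $n$ is near $2r$ as the next, and harder, case. We know of no later progress on either conjecture.

We will use some elementary reductions from their paper. An \emph{$(r,k,b)^*$-matrix} is an $r\times k$ matrix with exactly $b$ invertible square submatrices, where the empty submatrix counts as invertible.

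\begin{lemma}[{\cite[Section 1]{fanwong}}]\label{reduce}
Fix a field and let $b\geq1$. An $(r+k,r,b)$-matrix exists if and only if an $(r,k,b)^*$-matrix exists. If an $(r,k,b)^*$-matrix exists, then so does a $(k,r,b)^*$-matrix, and so does an $(r',k',b)^*$-matrix for all $r'\geq r$ and $k'\geq k$.
\end{lemma}

\begin{proof}
Row operations and column permutations bring a matrix of rank $r$ to the form $(I_r|M)$, whose maximal minors are, up to sign, the minors of $M$. For the second statement, transpose $M$ or pad it with zeros.
\end{proof}

Our main result removes every restriction on the rank and the corank.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that for all integers $n\geq n_0$, $1\leq r\leq n$ and $1\leq b\leq\binom nr$, an $(n,r,b)$-matrix exists over every field with more than $b$ elements, and in particular over $\mathbb Q$.
\end{theorem}

Thus $R(k)$ can be taken independent of $k$, and Conjectures~\ref{conjmatroid} and~\ref{conjmatrix} hold for all but finitely many triples. We do not settle the triples with $n<n_0$.

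The proof has two stages. We first approximate $b$ from above by choosing a chain of flats greedily. This gives a nested matroid in the sense of Crapo \cite{crapo}; see also \cite{bdmn}. The error may still be exponentially large. We then remove it exactly, by making entries in the same row of the matrix equal. Each group of equal entries creates a hyperplane, and the number of bases it destroys depends on its row and its size. These numbers occur at all scales, and they serve as the digits of a mixed-radix expansion of the error. Subtracting bases by means of hyperplanes of greedily chosen sizes is the method of \cite[Section 3]{fanwong}, and repeated entries are used there for corank $2$. The new ingredient is the interaction with the chain of flats, which lets a small hyperplane modification destroy a large and exactly known number of bases. No computer is used.

\section{Existence of matrices with prescribed flats and hyperplanes}\label{secconstruct}

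By Lemma~\ref{reduce} we may interchange rank and corank, and it will be convenient to build matrices with $k$ rows. Let $k\geq2$, and let $E$ be a set of $n$ column labels. A \emph{flag} is a chain
$$\emptyset=F_0\subsetneq F_1\subsetneq\dotsb\subsetneq F_{k-1}\subsetneq E.$$
We call the indices $h=1,\dotsc,k-1$ \emph{levels}, and we put
$$T=E\setminus F_{k-1},\qquad s_h=|F_h\setminus F_{h-1}|-1,\qquad\lambda_h=s_1+\dotsb+s_h,\qquad\kappa_h=k-h+1.$$
So $|F_h|=h+\lambda_h$, with $\lambda_0=0$. For each level we fix an element $e_h\in F_h\setminus F_{h-1}$ and let
$$W_h=F_{h-1}\cup\{e_{h+1},\dotsc,e_{k-1}\}.$$

A set $X\subseteq E$ is \emph{$h$-admissible} if $|X\cap F_j|\leq j$ for all $j\leq h$, and it is \emph{admissible} if it is $(k-1)$-admissible. Let $I_h(v)$ be the number of $h$-admissible subsets of $F_h$ of size $h-v$, and put
$$\beta_h=I_h(0),\qquad\tau_h=I_h(1)/I_h(0).$$
In particular, $\beta_0=1$ and $\tau_0=0$. Sorting sets by their intersection with $F_{h-1}$ gives
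\begin{equation}\label{eq:beta}
\beta_h=\sum_{v\geq0}I_{h-1}(v)\binom{s_h+1}{v+1}.
\end{equation}

\begin{definition}
A \emph{block system} consists of a family $\B_h$ of pairwise disjoint subsets of $T$ for each level $h$. The members of $\B_h$ have size at least $2$ and are called the \emph{blocks} of level $h$. Blocks of different levels are regarded as distinct. The system is \emph{sparse} if
\begin{enumerate}
\item[(a)] two distinct blocks have at most one point in common, and
\item[(b)] there are no three distinct points $x,y,z$ such that $\{x,y\}$, $\{y,z\}$ and $\{x,z\}$ lie in three distinct blocks.
\end{enumerate}
The \emph{weight} of a block of level $h$ and size $a$ is
$$w_h(a)=\sum_{v\geq0}I_{h-1}(v)\binom{a+\kappa_h-2}{\kappa_h+v}.$$
\end{definition}

We need Rado's theorem \cite{rado} in the following form. Given subspaces $V_1,\dotsc,V_k$ of a finite-dimensional vector space, there are linearly independent vectors $v_i\in V_i$ if and only if $\dim\sum_{i\in J}V_i\geq|J|$ for all $J\subseteq\{1,\dotsc,k\}$.

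\begin{proposition}\label{construct}
Let a flag and a sparse block system be given, and suppose that the number of admissible $k$-sets exceeds the total weight of the blocks by $b\geq1$. Then an $(n,k,b)$-matrix exists over every field $\F$ with more than $b$ elements.
\end{proposition}

\begin{proof}
Call a $k$-set \emph{good} if it is admissible and is not contained in $W_h\cup C$ for any level $h$ and any $C\in\B_h$.

We first count the good sets. A $k$-subset $X$ of $W_h\cup C$ is admissible as soon as it is $(h-1)$-admissible, because then $|X\cap F_j|\leq(h-1)+(j-h)$ for $j\geq h$. If such a set has $h-1-v$ elements in $F_{h-1}$, then its other $\kappa_h+v$ elements are chosen freely from $C$ and the $\kappa_h-2$ elements $e_{h+1},\dotsc,e_{k-1}$. So $W_h\cup C$ contains exactly $w_h(|C|)$ admissible $k$-sets. Each of them has at least two points in $C$, so by (a) it is counted for only one block. Hence there are exactly $b$ good sets.

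For $h\leq k-1$, let $V_h\subseteq\F^E$ consist of the vectors that vanish on $W_h$ and are constant on each block of level $h$. Let $V_k$ be spanned by the indicator vector of $T$. We consider $k\times n$ matrices whose $h$-th row lies in $V_h$ for every $h$. In such a matrix, rows $j+1,\dotsc,k$ vanish on $F_j$, so the columns in $F_j$ have rank at most $j$. Also, rows $h$ and $k$ are linearly dependent on $W_h\cup C$ for each $C\in\B_h$. Therefore every $k$-set that is not good gives a singular submatrix.

Now fix a good set $X$ and let $Y=X\cap T$, which is nonempty since $X$ is admissible.

\medskip
\noindent\textit{Claim.} If $J\subseteq\{1,\dotsc,k-1\}$ and $|J|=j\geq1$, then the restriction of $\sum_{h\in J}V_h$ to $X$ has dimension at least $j+1$.

\begin{proof}[Proof of Claim]
The dimension equals $|Z|+\dim L$. Here $Z$ is the set of elements of $X\setminus Y$ outside $\bigcap_{h\in J}W_h$, and $L$ is the restriction of $\sum_{h\in J}V_h$ to $Y$. With $g=\min J$, we have
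$$\bigcap_{h\in J}W_h=F_{g-1}\cup\{e_i:g<i\leq k-1,\ i\notin J\}.$$
This set contains at most $(g-1)+(k-g-j)=k-1-j$ elements of $X$. Hence
\begin{equation}\label{eq:Z}
|Z|\geq j+1-|Y|.
\end{equation}

Suppose $J=\{h\}$. Since $\dim L\geq1$, the claim can only fail if $Z=\emptyset$ and $\dim L=1$. In that case $|Y|\geq2$ by \eqref{eq:Z}, so $Y$ lies in a single block $C\in\B_h$. Then $X\subseteq W_h\cup C$, a contradiction.

Suppose $j\geq2$. By \eqref{eq:Z}, it is enough to show that $L$ restricts onto $\F^{Y'}$ whenever $Y'\subseteq Y$ and $|Y'|\leq j+1$. If not, some nonzero vector supported in $Y'$ is orthogonal to $V_h$ for all $h\in J$. For each $h\in J$, this vector vanishes outside the blocks of level $h$ and sums to zero on each of them. So every point of its support has an \emph{$h$-partner}, meaning another point of the support in the same block of level $h$. Take $x$ in the support, with partners $y_h$ for $h\in J$. These are distinct by (a), so together with $x$ they exhaust $Y'$. Take distinct $h,h'\in J$, and let $z$ be an $h'$-partner of $y_h$. By (a), no block of level $h'$ contains both $x$ and $y_h$. Hence $z=y_{h''}$ for some $h''\neq h$, and the points $x,y_h,z$ violate (b).
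\end{proof}

The restriction of $V_k$ to $X$ is nonzero, so the claim verifies Rado's condition for the restrictions of $V_1,\dotsc,V_k$ to $X$. Choose coordinates on each $V_h$. The minor on $X$ is then a nonzero polynomial in these coordinates, of degree at most $1$ in each variable. The product of the minors of all good sets is a nonzero polynomial of degree at most $b$ in each variable. Since $|\F|>b$, it takes a nonzero value, and this gives the required matrix.
\end{proof}

The next lemma collects what we need to know about the weights.

\begin{lemma}\label{weights}
The following hold for every flag.
\begin{enumerate}
\item[\textup{(i)}] $I_h(v+1)\leq\tau_hI_h(v)$ for all $v\geq0$.
\item[\textup{(ii)}] $\tau_h\leq h$, and $\tau_h\leq h-g+h/(\lambda_h-\lambda_{g-1}+1)$ for $1\leq g\leq h$.
\item[\textup{(iii)}] $w_h(2)=\beta_{h-1}$, and $w_h(a)\leq w_h(a+1)\leq\big(1+\tau_{h-1}+\frac{\kappa_h}{a-1}\big)w_h(a)$ for $a\geq2$.
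\item[\textup{(iv)}] $\beta_h\leq w_g(\lambda_h-\lambda_{g-1}+2)$ for $1\leq g\leq h$.
\item[\textup{(v)}] If $s_h=0$, then $\beta_h=\beta_{h-1}$. If also $h\leq k-2$, then $w_{h+1}=w_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $\sum_vI_h(v)x^{h-v}$ is obtained from the corresponding polynomial for $h-1$ by multiplying by $(1+x)^{s_h+1}$ and deleting the terms of degree greater than $h$. Both operations preserve the property that the coefficients are positive and log-concave. So $I_h(v+1)/I_h(v)$ is nonincreasing for $0\leq v\leq h$.

(ii) Let $A$ be an $h$-admissible $(h-1)$-subset of $F_h$. Its \emph{type} is the largest $j\leq h-1$ with $|A\cap F_j|=j$. The elements that extend $A$ to an $h$-admissible $h$-subset of $F_h$ are those of $F_h\setminus(F_j\cup A)$, and there are $\lambda_h-\lambda_j+1$ of them. One of them is $e_{j+1}$, by the maximality of $j$. The map $A\mapsto A\cup\{e_{j+1}\}$ shows that there are at most $\beta_h$ sets of each type, so $\tau_h\leq h$. Moreover, there are $h\beta_h$ extensions altogether, so at most $h\beta_h/(\lambda_h-\lambda_{g-1}+1)$ sets have type less than $g$. Only $h-g$ other types remain.

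(iii) The value of $w_h(2)$ is immediate. With $\kappa=\kappa_h$, Pascal's rule gives
$$w_h(a+1)-w_h(a)=\beta_{h-1}\binom{a+\kappa-2}{\kappa-1}+\sum_{v\geq0}I_{h-1}(v+1)\binom{a+\kappa-2}{\kappa+v}.$$
The first term equals $\frac\kappa{a-1}\beta_{h-1}\binom{a+\kappa-2}\kappa\leq\frac\kappa{a-1}w_h(a)$. The sum is at most $\tau_{h-1}w_h(a)$ by (i).

(iv) Let $\Lambda=\lambda_h-\lambda_{g-1}$, so that $|F_h\setminus F_{g-1}|=\Lambda+h-g+1$. Ignoring the conditions at levels $g,\dotsc,h$, we get
$$\beta_h\leq\sum_{v\geq0}I_{g-1}(v)\binom{\Lambda+h-g+1}{\Lambda-v}\leq\sum_{v\geq0}I_{g-1}(v)\binom{\Lambda+\kappa_g}{\Lambda-v}=w_g(\Lambda+2).$$

(v) Here $I_h(0)=I_{h-1}(0)$, and $I_h(v)=I_{h-1}(v)+I_{h-1}(v-1)$ for $v\geq1$. Substitute this into the definition of $w_{h+1}$ and apply Pascal's rule.
\end{proof}

\section{Existence of flags with nearly $b$ admissible sets}\label{secflag}

From now on, until Theorem~\ref{blarge} is proved, we assume that
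\begin{equation}\label{eq:range}
2\leq k\leq\frac n2\qquad\text{and}\qquad\binom{n-1}k<b\leq\binom nk.
\end{equation}
In particular, $b>\frac12\binom nk$. We also assume that $n$ is sufficiently large. This requirement, and all implied constants, will be independent of $k$ and $b$.

Let $D_h$ be the number of $h$-admissible $k$-sets minus $b$, so that $D_0=\binom nk-b\geq0$. The \emph{greedy flag} is built by choosing, for $h=1,\dotsc,k-1$ in turn, a set $F_h\supsetneq F_{h-1}$ that is as large as possible subject to $D_h\geq0$. Such a choice exists, since adding a single element to $F_{h-1}$ gives $D_h=D_{h-1}$. Write $m_h=n-|F_h|$. As some $k$-set is $h$-admissible, we have $m_h\geq k-h\geq1$, so the process can always continue.

Adding one more element $x$ to $F_h$ would destroy exactly those $h$-admissible $k$-sets that contain $x$ and have $h$ elements in $F_h$. By maximality,
\begin{equation}\label{eq:greedy}
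0\leq D_h<\beta_h\binom{m_h-1}{k-h-1}.
\end{equation}
This also holds for $h=0$, by \eqref{eq:range}. For $h=k-1$ it says that
\begin{equation}\label{eq:final}
0\leq D_{k-1}<\beta_{k-1}.
\end{equation}

\begin{example}
The following small case shows how we will use the greedy flag. Let $(n,k,b)=(12,3,185)$, so that $D_0=35$. The greedy flag has $|F_1|=3$, $D_1=7$, $|F_2|=5$ and $D_2=4$. Since $w_1(2)=1$ and $w_2(2)=3$, one block of size $2$ at each level removes the remaining error. The rational matrix
$$\begin{pmatrix}
1&1&1&0&1&1&1&-1&3&4&5&6\\
0&0&0&1&1&2&1&1&9&16&25&36\\
0&0&0&0&0&1&1&1&1&1&1&1
\end{pmatrix}$$
is a $(12,3,185)$-matrix of this form. Columns $6$ and $7$ form the block of level $1$, and columns $7$ and $8$ form the block of level $2$.
\end{example}

\begin{lemma}\label{step}
In the greedy flag, let $h$ be a level with $s=s_h\geq1$. Write $\kappa=\kappa_h$, $\tau=\tau_{h-1}$ and $y=n/\kappa$. Then
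\begin{enumerate}
\item[\textup{(i)}] $s\leq4\sqrt y$;
\item[\textup{(ii)}] $\beta_h/\beta_{h-1}\leq s+1+10\tau y$;
\item[\textup{(iii)}] $\tau s^3\leq80y$ if $s\geq2$;
\item[\textup{(iv)}] $D_h\leq\big(1-\frac{\kappa-1}n\big)D_{h-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\beta_{h-1}$, $m=m_{h-1}$ and $z=m_h=m-s-1$. Then $z\geq\kappa-1$ and $m>\kappa$. Call a $k$-set \emph{lost} if it is $(h-1)$-admissible but not $h$-admissible. By \eqref{eq:greedy}, the number of lost sets is
\begin{equation}\label{eq:lost}
D_{h-1}-D_h\leq D_{h-1}<\beta\binom{m-1}{\kappa-1}.
\end{equation}

The number of lost sets with $h-1$ elements in $F_{h-1}$ is $\beta\big[\binom m\kappa-\binom z\kappa-(s+1)\binom z{\kappa-1}\big]$. Together with \eqref{eq:lost} and $z\leq m-2$, this yields
\begin{align*}
\frac{m-\kappa}\kappa\binom{m-1}{\kappa-1}=\binom{m-1}\kappa&<\binom z\kappa+(s+1)\binom z{\kappa-1}\\
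&\leq\binom z{\kappa-2}\frac{m-\kappa}{\kappa-1}\Big(\frac{m-\kappa}\kappa+s+1\Big).
\end{align*}
Consequently,
\begin{equation}\label{eq:compare}
\binom{m-1}{\kappa-1}<\frac{m+\kappa s}{\kappa-1}\binom z{\kappa-2}\leq(2y+2s)\binom z{\kappa-2}.
\end{equation}

Next, the number of lost sets with exactly $h+1$ elements in $F_h$ is $\beta\Psi\binom z{\kappa-2}$, where
$$\Psi=\frac1\beta\sum_{v\geq0}I_{h-1}(v)\binom{s+1}{v+2}\geq\binom{s+1}2+\tau\binom{s+1}3.$$
By \eqref{eq:lost} and \eqref{eq:compare}, $\Psi<2y+2s$. Hence $s(s-3)<4y$, which gives (i) because $y\geq1$. It follows that $\Psi\leq10y$. This gives (iii), since $\binom{s+1}3\geq s^3/8$ for $s\geq2$. By \eqref{eq:beta} and Lemma~\ref{weights}(i), we have $\beta_h\leq\beta(s+1+\tau\Psi)$, which gives (ii).

Finally, counting the lost sets that have $h-1$ elements in $F_{h-1}$ and contain two fixed elements of $F_h\setminus F_{h-1}$, we obtain
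$$D_{h-1}-D_h\geq\beta\binom{m-2}{\kappa-2}=\frac{\kappa-1}{m-1}\,\beta\binom{m-1}{\kappa-1}\geq\frac{\kappa-1}nD_{h-1}.$$
This is (iv).
\end{proof}

The blocks have to be placed in $T$, so we must show that the greedy flag leaves enough columns unused.

\begin{proposition}\label{room}
There is an absolute constant $\varepsilon>0$ such that the greedy flag satisfies $|T|\geq\varepsilon n$.
\end{proposition}

\begin{proof}
Let $t=|T|=n-(k-1)-\lambda_{k-1}$. We may assume that $t\leq n/20$, and then $\lambda_{k-1}\geq9n/20$. Put $\delta=2^{-12}$. By Lemma~\ref{step}(i), the levels with $\kappa_j\leq\delta n$ contribute at most
$$\sum_{1\leq\kappa\leq\delta n}4\sqrt{n/\kappa}\leq8\sqrt\delta\,n=n/8$$
to $\lambda_{k-1}$. These are the last levels. So if $h$ is the first level with $\lambda_h\geq n/8$, then all levels $j\leq h$ satisfy $\kappa_j>\delta n$, and hence $s_j\leq256$. Therefore $\lambda_h\leq n/8+256$, and at least $n/2048$ of these levels have $s_j\geq1$. By Lemma~\ref{step}(iv),
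\begin{equation}\label{eq:decay}
D_h\leq(1-\delta/2)^{n/2048}D_0\leq e^{-cn}\binom nk,\qquad\text{where }c=2^{-24}.
\end{equation}

We now bound $D_h$ from below. Let $U=F_{k-1}\setminus F_h$. Then $|U|\geq\lambda_{k-1}-\lambda_h\geq n/5\geq4t$. For a uniformly random $k$-set $X$, the variable $|X\cap U|$ has mean at most $|U|/2$ and variance at most $|U|/4$. By Chebyshev's inequality, it exceeds $3|U|/4$ with probability at most $4/|U|<1/4$. More than half of all $k$-sets are $h$-admissible. So at least $\frac14\binom nk$ of the $h$-admissible $k$-sets $X$ satisfy $|U\setminus X|\geq|U|/4\geq t$.

In each such $X$, replace the elements of $X\cap T$ by equally many elements of $U\setminus X$. The result is an $h$-admissible $k$-subset of $F_{k-1}$. It is not admissible, so there are at most $D_h-D_{k-1}\leq D_h$ possible results. Each result arises from at most $\sum_j\binom tj\binom nj=\binom{n+t}t$ sets $X$. Thus $\frac14\binom nk\leq\binom{n+t}tD_h$, and \eqref{eq:decay} gives
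$$\tfrac14e^{cn}\leq\binom{n+t}t\leq\Big(\frac{2en}t\Big)^t.$$
Since $x\log(2e/x)\to0$ as $x\to0$, the ratio $t/n$ is bounded below by a positive absolute constant.
\end{proof}

\section{Existence of $(n,r,b)$-matrices with large $n$}\label{seclarge}

We keep the greedy flag. In view of \eqref{eq:final}, we look for a sparse block system in which every integer in $[0,\beta_{k-1})$ is the total weight of some of the blocks. We first decide on the levels and sizes of the blocks, and afterwards place them in $T$.

Let $\omega=\lceil\log n\rceil$. A level $h$ is \emph{idle} if $s_h=0$. A level that is not idle is called
\begin{itemize}
\item \emph{light} if $\beta_h/\beta_{h-1}\leq2n/\omega$;
\item \emph{heavy} if it is not light and $\tau_{h-1}\leq n/\omega$;
\item \emph{steep} if it is not light and $\tau_{h-1}>n/\omega$.
\end{itemize}
A \emph{long run} is a maximal set of consecutive idle levels that has at least $n/(5\omega^2)$ members. Our list of blocks has three parts.
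\begin{enumerate}
\item At each light level $h$, take $\lceil\beta_h/\beta_{h-1}\rceil-1$ blocks of size $2$.
\item At each heavy level $h$, take $\lceil\tau_{h-1}+\kappa_h/(a-1)\rceil$ blocks of size $a$, for each $a=2,\dotsc,s_h+1$.
\item For each long run and each $a=2,\dotsc,3\omega+1$, take $k$ blocks of size $a$, and distribute them as evenly as possible over the levels of the run.
\end{enumerate}
Steep levels receive no blocks. The next lemma will allow the long runs to do their work for them.

\begin{lemma}\label{steep}
If $h$ is steep, then there is a long run below $h$ whose first level $g$ satisfies $\lambda_h-\lambda_{g-1}\leq3\omega$.
\end{lemma}

\begin{proof}
Let $i\geq0$ be the least index with $\lambda_{h-1}-\lambda_i<2\omega$. Apply Lemma~\ref{weights}(ii), using its first bound if $i=0$ and its second bound with $g=i$ otherwise. We get
$$\frac n\omega<\tau_{h-1}\leq h-1-i+\frac k{2\omega},$$
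so $h-1-i\geq n/(2\omega)$. Fewer than $2\omega$ of the levels $i+1,\dotsc,h-1$ are not idle. The idle ones therefore form at most $2\omega$ intervals, one of which has at least
$$\frac{n/(2\omega)-2\omega}{2\omega}\geq\frac n{5\omega^2}$$
members. This interval lies in a long run, which ends before $h$ because $h$ is not idle. The first level $g$ of this run satisfies $\lambda_{g-1}\geq\lambda_i$. By Lemma~\ref{step}(iii), either $s_h=1$ or $s_h^3\leq40\omega$, so $s_h\leq\omega$. Hence $\lambda_h-\lambda_{g-1}\leq\lambda_{h-1}-\lambda_i+s_h\leq3\omega$.
\end{proof}

\begin{proposition}\label{digits}
Every integer in $[0,\beta_{k-1})$ is the total weight of some of the blocks in the list.
\end{proposition}

\begin{proof}
Say that a collection of blocks \emph{reaches} $w$ if every integer in $[0,w)$ is the total weight of a subcollection. If a collection reaches $w$ and we add $q$ blocks of weight $w$, then the new collection reaches $(q+1)w$. We show by induction on $h$ that the blocks of level at most $h$ reach $\beta_h$. This is trivial for $h=0$.

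If $h$ is idle, then $\beta_h=\beta_{h-1}$. If $h$ is light, then its blocks have weight $w_h(2)=\beta_{h-1}$, and there are enough of them to reach $\beta_h$.

If $h$ is heavy, then the lower levels reach $\beta_{h-1}=w_h(2)$. By Lemma~\ref{weights}(iii), the blocks of level $h$ and size $a$ take us from $w_h(a)$ to $w_h(a+1)$. So we reach $w_h(s_h+2)$, which is at least $\beta_h$ by Lemma~\ref{weights}(iv).

If $h$ is steep, take the long run given by Lemma~\ref{steep}, with first level $g$. By Lemma~\ref{weights}(v), all its levels have the same weight function $w_g$. The levels below $g$ reach $\beta_{g-1}=w_g(2)$. Since $\tau_{g-1}+\kappa_g\leq(g-1)+(k-g+1)=k$, Lemma~\ref{weights}(iii) gives $w_g(a+1)\leq(k+1)w_g(a)$. So the blocks of this run take us successively to $w_g(3),\dotsc,w_g(3\omega+2)$. The last of these is at least $\beta_h$, by Lemmas~\ref{steep} and~\ref{weights}(iv).
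\end{proof}

\begin{lemma}\label{sizes}
For the blocks in parts $2$ and $3$ of the list, the sum of the sizes at any one level is $o(n)$, and the sum of the squares of all the sizes is $O(n\omega^5)$.
\end{lemma}

\begin{proof}
There are $O(\omega^2)$ long runs. Each of their levels receives $O(\omega^2)$ blocks of each size, so the sizes at such a level sum to $O(\omega^4)$. Each long run contributes $O(k\omega^3)$ to the sum of squares. This proves both statements for part $3$.

Let $h$ be heavy, and write $s=s_h$, $\kappa=\kappa_h$ and $\tau=\tau_{h-1}$. If $s=1$, then \eqref{eq:beta} gives $\beta_h/\beta_{h-1}=2+\tau\leq2n/\omega$, and $h$ would be light. So $s\geq2$. By Lemma~\ref{step}(i), $s+1\leq n/\omega$, so Lemma~\ref{step}(ii) forces $10\tau n/\kappa>n/\omega$. With Lemma~\ref{step}(iii), we now have
$$\tau\leq\frac n\omega,\qquad\kappa<10\omega\tau,\qquad\tau s^3\leq\frac{80n}\kappa,\qquad\text{and hence}\qquad\kappa^2s^3\leq800\,\omega n.$$
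The sizes at level $h$ sum to $O(\tau s^2+s^2+\kappa s)$. This is $o(n)$, because
$$\tau s^2=(\tau s^3)^{2/3}\tau^{1/3}=O(n/\omega^{1/3}),\qquad s^2=O\big((\omega n)^{2/3}\big),\qquad\kappa s=O\big((\omega n)^{1/2}\big).$$
The squares of the sizes sum to $O(\tau s^3+\kappa s^3)=O(\omega\tau s^3)=O(\omega n/\kappa)$. Distinct levels have distinct values of $\kappa$, so part $2$ contributes $O(n\omega^2)$ in total.
\end{proof}

\begin{proposition}\label{packing}
There is a sparse block system whose blocks have the levels and sizes given in the list.
\end{proposition}

\begin{proof}
By Proposition~\ref{room}, we can split $T$ into sets $T_1,T_2,T_3,T_4$, each of size at least $\lfloor\varepsilon n/4\rfloor$.

We place the blocks of part $1$ one at a time, as distinct pairs with one point in $T_1$ and one in $T_2$. At each step, fewer than $2n/\omega$ points of each of $T_1$ and $T_2$ have been used at the current level. The other points give at least $(\varepsilon n/5)^2$ pairs, whereas at most $2kn/\omega=o(n^2)$ pairs have been taken. So a suitable pair is always available. These blocks form a simple bipartite graph, and hence satisfy (a) and (b).

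By Lemma~\ref{sizes}, the blocks of parts $2$ and $3$ of size greater than $\omega^6$ have total size $O(n/\omega)$. We place them in $T_3$ as pairwise disjoint sets.

The remaining blocks are placed in $T_4$, one at a time. Call a point \emph{full} if it already lies in $\omega^6$ blocks. By Lemma~\ref{sizes}, there are always $O(n/\omega)$ full points, and we never use a full point again. Consider the graph on $T_4$ in which two points are adjacent if they lie in a block that has already been placed. Its degrees are at most $\omega^{12}$, so at most $3\omega^{24}$ points lie within distance $2$ of any given point. Choose the points of the next block successively, avoiding
\begin{itemize}
\item the full points,
\item the points already used at the level of this block, and
\item the points within distance $2$ of a point already chosen for this block.
\end{itemize}
These conditions exclude $O(n/\omega)+o(n)+3\omega^{30}=o(n)$ points, so a choice is always possible. The points of the new block were at pairwise distance at least $3$, so (a) and (b) are preserved.

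The three groups of blocks lie in disjoint parts of $T$, so the whole system is sparse.
\end{proof}

\begin{theorem}\label{blarge}
There is an absolute constant $n_1$ such that for all integers $n\geq n_1$, $2\leq k\leq n/2$ and $\binom{n-1}k<b\leq\binom nk$, an $(n,k,b)$-matrix exists over every field with more than $b$ elements.
\end{theorem}

\begin{proof}
The greedy flag has $b+D_{k-1}$ admissible $k$-sets, where $0\leq D_{k-1}<\beta_{k-1}$ by \eqref{eq:final}. Take the block system of Proposition~\ref{packing}. By Proposition~\ref{digits}, some of its blocks have total weight exactly $D_{k-1}$. These blocks again form a sparse system, and Proposition~\ref{construct} applies.
\end{proof}

As in \cite{fanwong}, the smaller values of $b$ are obtained by padding smaller matrices.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n_0=2^{n_1+1}$, let $n\geq n_0$, and put $k=n-r$. If $k=0$, then $b=1$ and the identity matrix works. So let $k\geq1$. By Lemma~\ref{reduce}, it suffices to find an $(r,k,b)^*$-matrix. If $b\leq\max\{r,k\}+1$, take an $r\times k$ matrix with $b-1$ ones in a single row or column and zeros elsewhere.

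Now suppose that $b>\max\{r,k\}+1$. Among the pairs $(r',k')$ with $0\leq r'\leq r$, $0\leq k'\leq k$ and $\binom{r'+k'}{k'}\geq b$, choose one for which $n'=r'+k'$ is least. Let $j=\min\{r',k'\}$. Our assumption on $b$ gives $j\geq2$. It also gives $2^{n'}\geq b>n/2$, so $n'>n_1$. By minimality, the larger of $r'$ and $k'$ cannot be decreased, so $\binom{n'-1}j<b\leq\binom{n'}j$. Theorem~\ref{blarge} provides an $(n',j,b)$-matrix. By Lemma~\ref{reduce}, there is an $(r',k',b)^*$-matrix, and hence an $(r,k,b)^*$-matrix.
\end{proof}

\section{Conclusion and remarks}

The bases in our construction are described without reference to the field. So for each triple in Theorem~\ref{main}, a single $(n,r,b)$-matroid is representable over all fields with more than $b$ elements, in every characteristic. Some condition on the size of the field is necessary. For instance, an $\big(n,2,\binom n2\big)$-matrix consists of $n$ distinct points of a projective line, which requires at least $n-1$ field elements.

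Theorem~\ref{main} reduces Conjectures~\ref{conjmatroid} and~\ref{conjmatrix} to finitely many cases, but it does not prove that $(6,3,11)$ is the only exception. All the constants above are effective, but the resulting $n_0$ is far too large for the remaining cases to be checked by computer. The difficulty for small $n$ is that the greedy flag can leave too few columns to hold the blocks. Proposition~\ref{construct} itself holds for all $n$, and a natural next step is to extend it to blocks that also use columns inside the flag.

\end{document}
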